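# New Upper Bounds on the Number of Crossing-free Geometric Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $n$ points in general position in the plane have at most $(300/11)^n<27.28^n$ triangulations. The best previous bound, due to Sharir and Sheffer, is $30^n$. The main idea is to delete a point and fill the resulting hole with its Delaunay triangulation. The preimages of this operation are exactly the ideals of a forest, and the problem reduces to a small inequality about binary trees.

A second argument shows that triangulations with few non-Delaunay edges are exponentially scarcer than this bound allows. As a consequence, the bound for all crossing-free geometric graphs drops from $187.53^n$ to $126.7^n$, the bound for spanning trees from $141.07^n$ to $55.5^n$, and the bound for spanning cycles from $54.55^n$ to $36.8^n$. We also improve the bounds for convex subdivisions, perfect matchings and convex partitions. No step requires a computer.

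## 1 Introduction

Consider a set $P$ of $n$ points in the plane, no three on a line. A graph on $P$ drawn with straight segments is *crossing-free* if its edges meet only in common endpoints. Following Wettstein [22], we study seven counts:

- $\operatorname{pg}(P)$, the number of all crossing-free graphs;
- $\operatorname{tr}(P)$, the number of triangulations;
- $\operatorname{pm}(P)$, $\operatorname{st}(P)$ and $\operatorname{sc}(P)$, the numbers of crossing-free perfect matchings, spanning trees and spanning cycles;
- $\operatorname{cp}(P)$, the number of partitions of $P$ into parts with pairwise disjoint convex hulls;
- $\operatorname{cs}(P)$, the number of subdivisions of the convex hull into convex faces with vertex set $P$.

How large can these numbers be? Newborn and Moser [12] asked this for spanning cycles, and Ajtai, Chvátal, Newborn and Szemerédi [1] proved that all of them are at most $10^{13n}$. The answer also limits the worst-case speed of any enumeration algorithm, including those in [22].

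Triangulations are the central case, because every crossing-free graph is contained in one. After several intermediate results, their base was lowered to $59$ by Santos and Seidel [16], to $43$ by Sharir and Welzl [21], and to $30$ by Sharir and Sheffer [17]. The last step took a long case analysis.

The first row of Table 1 lists the upper bounds as tabulated in [22]. To our knowledge they have not been improved since; see [11] for a later tabulation for trees and cycles. We improve all seven. A considerable gap to the known constructions remains.

| | pg | cp | pm | cs | tr | st | sc |
|---|---|---|---|---|---|---|---|
| previous upper bound | 187.53 [18] | 12.24 [20] | 10.05 [20] | 187.53 [18] | 30 [17] | 141.07 [7] | 54.55 [19] |
| **this paper** | **126.7** | **11.4** | **9.29** | **77.2** | **27.28** | **55.5** | **36.8** |
| attained by some $P$ | 42.11 [9] | 5.23 [20] | 3.09 [4] | 9.08 [15] | 9.08 [15] | 12.52 [8] | 4.64 [6] |

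*Table 1: Exponential bases. The previous entry for cs is inherited from pg.*

Our bound for triangulations builds on [16, 17, 21]. From these papers we take the induction by deleting a point, the use of weights that are linear in the degree, and the tree of edges that can be flipped towards a point. In [17, 21], the weight of a vertex is shared equally among all triangulations of the hole it leaves. The resulting fractions depend on the geometry of the hole, and only the non-flippable part of the tree has a purely combinatorial description. We instead give the whole weight to the Delaunay triangulation of the hole. Being Delaunay is a condition on individual edges, so the entire tree becomes combinatorial.

For graphs, trees and cycles, we group the structures by their constrained Delaunay triangulation, as in [3, 14]. A triangulation with many non-Delaunay edges represents few structures, so we must bound the number of triangulations with few such edges. We do this with a random crossing-free graph. If it is dense on average, the bound on triangulations applies with an exponential saving. If it is sparse on average, some point is isolated with substantial probability, and we use induction. Isolated vertices of random crossing-free graphs were used before in [13, 18]. The new ingredient is this dichotomy, applied to a non-uniform distribution.

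For matchings and partitions we refine the edge insertion method of Sharir and Welzl [20].

## 2 Definitions and Results

The seven counts do not change under small perturbations of $P$. We therefore assume that no four points are cocircular and that all $x$-coordinates differ.

Lift each point $q$ to height $|q|^2$. A triangulation then lifts to a piecewise linear surface. An edge shared by triangles $abc$ and $abd$ is *illegal* if the surface is concave along it, or equivalently if $d$ lies inside the circle through $a,b,c$. All other edges, including those of the convex hull, are *legal*. We write $\operatorname{ill}(T)$ for the number of illegal edges of $T$.

We use two published results. The first is the existence and uniqueness of the constrained Delaunay triangulation.

**Fact A** ([5, 10]). *For every crossing-free graph $G$ on a point set as above, there is exactly one triangulation $T\supseteq G$ of that set all of whose illegal edges belong to $G$.*

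We denote this triangulation by $\operatorname{del}(G)$. The second result is the Kahn–Lovász inequality.

**Fact B** (see [2]). *A simple graph with positive degrees $D_v$ has at most $\prod_v (D_v!)^{1/(2D_v)}$ perfect matchings.*

Put $\tau:=300/11$. The following theorems hold for every set $P$ of $n$ points in general position.

**Theorem 1 (Triangulations).** $\operatorname{tr}(P)\le\tau^n$.

**Theorem 2 (All geometric graphs).** $\operatorname{pg}(P)\le126.7^n$.

**Theorem 3 (Convex subdivisions).** $\operatorname{cs}(P)\le(2\sqrt2\,\tau)^n\le77.2^n$.

**Theorem 4 (Spanning trees).** $\operatorname{st}(P)\le55.5^n$.

**Theorem 5 (Spanning cycles).** $\operatorname{sc}(P)\le36.8^n$.

**Theorem 6 (Perfect matchings).** $\operatorname{pm}(P)=O(c^n)$ with $c=2^{45/14}<9.29$.

**Theorem 7 (Convex partitions).** $\operatorname{cp}(P)=O(c^n)$ with $c=3^{4/7}\sqrt{37}<11.4$.

Theorem 1 is proved in Section 3, apart from a finite check that is postponed to Section 8. Section 4 contains the estimate on illegal edges. Theorems 2 and 3 follow in Section 5, Theorems 4 and 5 in Section 6, and Theorems 6 and 7 in Section 7.

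It is convenient to enclose $P$ in a triangle, the *frame*, whose corners preserve our genericity assumptions. Let $P^+$ consist of $P$ and the three corners. We use the same frame for all subsets of $P$.

A segment between two points of $P^+$ is *inner* if it is not a side of the frame. Every triangulation of $P^+$ has exactly $3n$ inner edges. Define
$$H_P(t):=\sum_{T}t^{\operatorname{ill}(T)},$$
where $T$ ranges over the triangulations of $P^+$. Distinct triangulations of $P$ extend to distinct triangulations of $P^+$, so $\operatorname{tr}(P)\le H_P(1)$.

## 3 Deleting a Point from a Triangulation

Let $T$ be a triangulation of $P^+$ and let $p\in P$. Removing $p$ and its edges leaves a graph $T-p$ with one *hole*, a simple polygon that is star-shaped with respect to $p$. The map
$$T\longmapsto\operatorname{del}(T-p)$$
sends triangulations of $P^+$ to triangulations of $P^+\setminus\{p\}$. We determine its preimages exactly.

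Fix a triangulation $T'$ of $P^+\setminus\{p\}$, and let $\Delta$ be its triangle containing $p$. The *cone* of an edge $ab$ is the open convex cone with apex $p$ spanned by $a$ and $b$. An inner edge $ab$ of $T'$ lies in one triangle $abc$ on the side facing away from $p$. Call $ab$ *open* if it is legal in $T'$ and $c$ lies in its cone.

The *flip forest* of $(T',p)$ is defined as follows. Its roots are the open sides of $\Delta$. The children of a node $ab$ are those of the edges $ac$ and $cb$ that are open.

The cones of the roots are disjoint, and the cones of the children of a node are disjoint proper subsets of its cone. Hence no edge occurs twice. The forest has at most three roots, and each node has at most two children. An *ideal* of a rooted forest is a set of nodes, possibly empty, that is closed under taking parents.

**Lemma 1.** *The triangulations $T$ of $P^+$ with $\operatorname{del}(T-p)=T'$ are in bijection with the ideals $X$ of the flip forest. Under this bijection, $\deg_T(p)=3+|X|$.*

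*Proof.* Let $X$ be an ideal. Join $p$ to the corners of $\Delta$, and then process the edges of $X$, parents before children.

When $ab$ is processed, $pab$ is a triangle of the current triangulation. The triangle $abc$ is still present, since it lies in the cone of $ab$ and beyond $ab$, where nothing has been changed yet. As $c$ lies in that cone, the quadrilateral $pacb$ is convex. We flip $ab$ to $pc$.

The resulting triangulation $T$ has $\deg_T(p)=3+|X|$ and $T-p=T'\setminus X$. All edges of $X$ are legal in $T'$, so Fact A gives $\operatorname{del}(T-p)=T'$. Distinct ideals give distinct triangulations.

Conversely, suppose that $\operatorname{del}(T-p)=T'$. Let $Q$ be the hole, and let $X$ be the set of diagonals with which $T'$ triangulates $Q$. These diagonals are legal in $T'$.

Take $ab\in X$, and consider the part of $Q$ that $ab$ cuts off from $p$. For any point $y$ of this part, the segment $py$ stays in $Q$ and therefore meets $ab$. In particular, the third corner of the triangle of this part that rests on $ab$ lies in the cone of $ab$. Thus $ab$ is open.

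Root the dual tree of the triangulated polygon $Q$ at $\Delta$. Each diagonal is then either a side of $\Delta$ or a child, in the sense of the flip forest, of the preceding diagonal. Hence $X$ is an ideal. It determines $T$, because $T$ joins $p$ to all vertices of $Q$. ∎

The only further ingredient is a statement about abstract forests, which we prove in Section 8.

**Lemma 2.** *In every finite rooted forest with at most three roots and at most two children per node,*
$$\sum_{X\text{ ideal}}\bigl(41-10|X|\bigr)\le300 .$$

The sum includes the negative terms that come from large ideals. It is therefore essential that Lemma 1 is a bijection and not just an injection.

**Proof of Theorem 1.** We show $H_P(1)\le\tau^n$ by induction on $n$. For $n=0$ we have $H_P(1)=1$.

Let $n\ge1$. In a triangulation of $P^+$, the degrees of the points of $P$ sum to at most $6n$, since there are $3n$ inner edges. Hence
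$$11n\,H_P(1)\le\sum_{p\in P}\sum_T\bigl(71-10\deg_T(p)\bigr).$$
For each $p$, group the inner sum by $T'=\operatorname{del}(T-p)$. By Lemmas 1 and 2, each group contributes at most $300$. Therefore
$$11n\,H_P(1)\le300\sum_{p\in P}H_{P\setminus\{p\}}(1)\le300\,n\,\tau^{n-1}.\qquad∎$$

## 4 Triangulations with Few Illegal Edges

Let $G$ range over the crossing-free sets of inner segments of $P^+$. By Fact A, the sets $G$ with $\operatorname{del}(G)=T$ consist of all illegal edges of $T$ together with an arbitrary set of its legal inner edges. For $0<t<1$, the binomial theorem gives
$$H_P(t)=\sum_G t^{|G|}(1-t)^{3n-|G|}.\tag{1}$$

**Lemma 3.** *Let $0<t<1$ and $\kappa\ge0$. Then $H_P(t)\le c^n$ for every $P$, where*
$$c=\max\Bigl\{\tau\,t^{\kappa},\ (1-t)^{-3-2\kappa(1-t)/t}\Bigr\}.$$

*Proof.* We use induction on $n$, the case $n=0$ being trivial.

Choose a triangulation $T$ of $P^+$ with probability $t^{\operatorname{ill}(T)}/H_P(t)$. Form $G$ by keeping all illegal edges of $T$, and keeping each legal inner edge independently with probability $t$. Each crossing-free set $G$ then has probability
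$$t^{|G|}(1-t)^{3n-|G|}/H_P(t).\tag{2}$$
Write $\mathbb E[\operatorname{ill}(T)]=jn$.

*Case 1: $j\ge\kappa$.* By Jensen's inequality,
$$\frac{H_P(1)}{H_P(t)}=\mathbb E\bigl[t^{-\operatorname{ill}(T)}\bigr]\ge t^{-jn}\ge t^{-\kappa n}.$$
Section 3 gives $H_P(1)\le\tau^n$, so $H_P(t)\le(\tau t^\kappa)^n\le c^n$.

*Case 2: $j<\kappa$.* We have $\mathbb E|G|=\bigl(3t+(1-t)j\bigr)n$. Hence some $p\in P$ satisfies
$$\mathbb E[\deg_G(p)]\le6t+2(1-t)\kappa .$$
Let $v$ be the number of segments from $p$ to other points of $P^+$ that cross no edge of $G-p$. These segments do not cross one another. By (2), conditional on $G-p$, each of them belongs to $G$ independently with probability $t$. It follows that
$$\mathbb E[v]=\frac{\mathbb E[\deg_G(p)]}{t}\le6+\frac{2\kappa(1-t)}t .$$
A second use of Jensen's inequality gives
$$\Pr[\deg_G(p)=0]=\mathbb E\bigl[(1-t)^v\bigr]\ge(1-t)^{6+2\kappa(1-t)/t}.$$

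By general position, the sets $G$ in which $p$ is isolated are exactly the crossing-free sets of inner segments of $P^+\setminus\{p\}$. So (1) and (2) give
$$\Pr[\deg_G(p)=0]=(1-t)^3\,\frac{H_{P\setminus\{p\}}(t)}{H_P(t)} .$$
Comparing the last two displays, $H_P(t)\le c\,H_{P\setminus\{p\}}(t)\le c^n$. ∎

**Corollary 1.** $H_P(1/4)\le9.19^n$ *and* $H_P(1/6)\le6.95^n$.

*Proof.* For $t=1/4$ take $\kappa=0.7848$. The two terms in Lemma 3 are $\tau\cdot4^{-0.7848}$ and $(4/3)^{7.7088}$, and both are below $9.19$.

For $t=1/6$ take $\kappa=0.7632$. The two terms are $\tau\cdot6^{-0.7632}$ and $(6/5)^{10.632}$, and both are below $6.95$. ∎

## 5 Two Simple Applications

### 5.1 All Geometric Graphs

**Proof of Theorem 2.** Every crossing-free graph on $P$ is a crossing-free set of inner segments. By (1), the number of such sets is $8^nH_P(1/2)$. The Cauchy–Schwarz inequality gives $H_P(1/2)^2\le H_P(1)\,H_P(1/4)$. Therefore
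$$\operatorname{pg}(P)\le\bigl(8\sqrt{9.19\,\tau}\,\bigr)^n\le126.7^n.\qquad∎$$

### 5.2 Convex Subdivisions

Here we work with $P$ itself, without the frame, and assume $n\ge3$.

**Lemma 4.** *Every triangulation of $P$ has at most $3n/2$ illegal edges.*

*Proof.* Let $p$ be an interior point. Translate $p$ to the origin, which does not affect legality. Near $p$, the lifted surface is the graph of a piecewise linear function $f$ that vanishes at $p$ and is positive elsewhere.

For small $\varepsilon>0$, the level set $\{f=\varepsilon\}$ is a polygon around $p$ with one corner on each edge at $p$. At least three of its corners are convex. The function $f$ is convex across the corresponding edges, so $p$ has at least three legal edges.

Each of the $h$ hull vertices has at least two legal edges. Thus at least $(3n-h)/2$ of the $3n-3-h$ edges are legal. ∎

**Proof of Theorem 3.** In each face of a convex subdivision, insert the diagonals obtained by projecting the *upper* convex hull of its lifted corners. All these diagonals are illegal in the resulting triangulation. So every convex subdivision arises from a triangulation by removing some illegal edges. By Lemma 4 and Theorem 1,
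$$\operatorname{cs}(P)\le\sum_T2^{\operatorname{ill}(T)}\le2^{3n/2}\tau^n.\qquad∎$$

## 6 Spanning Trees and Spanning Cycles

Regard a crossing-free spanning tree or cycle $G$ of $P$ as a graph on $P^+$, and put $T=\operatorname{del}(G)$. Then $G$ lies in the planar graph that $T$ induces on $P$, and $G$ contains every illegal edge of $T$.

It therefore suffices to bound the number of spanning trees or cycles of a planar graph that contain prescribed edges. Both proofs below use the standard bounds of $3N$ edges for a simple planar graph on $N$ vertices, and $2N$ edges if it is also bipartite.

### 6.1 Spanning Trees

**Lemma 5.** *Let $\Gamma$ be a simple planar graph on $n$ vertices, and let $I$ be a set of its edges. At most $e^{2n/7}\,6^{\,n-|I|}$ spanning trees of $\Gamma$ contain $I$.*

*Proof.* We may assume that $I$ is a forest and that $\Gamma$ is connected. Contracting $I$ leaves a multigraph with $k=n-|I|$ vertices and at most $2n+k$ edges.

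A rooted spanning tree of this multigraph is determined by the edge from each non-root vertex to its parent. By the inequality of arithmetic and geometric means, there are thus at most $\bigl((4n+2k)/k\bigr)^k$ spanning trees. Using $\ln z\le z/14+\ln14-1$, we get
$$k\ln\frac{4n+2k}{k}\le\frac{2n}7+k\Bigl(\frac17+\ln14-1\Bigr)\le\frac{2n}7+k\ln6.\qquad∎$$

**Proof of Theorem 4.** Apply Lemma 5 to every triangulation of $P^+$ whose illegal edges all join points of $P$, with $I$ the set of these edges. By Corollary 1,
$$\operatorname{st}(P)\le e^{2n/7}\,6^n\,H_P(1/6)\le\bigl(e^{2/7}\cdot6\cdot6.95\bigr)^n\le55.5^n.\qquad∎$$

### 6.2 Spanning Cycles

**Lemma 6.** *Let $\Gamma$ be a simple planar graph on $n\ge3$ vertices, and let $I$ be a set of its edges. At most $4^{\,n-|I|}$ Hamiltonian cycles of $\Gamma$ contain $I$.*

*Proof.* Put $k=n-|I|$. If $k\le1$, there is at most one such cycle. Otherwise we may assume that $I$ consists of $a$ isolated vertices and $b$ paths of positive length, where $a+b=k$.

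Let $A$ be the set of isolated vertices, and $B$ the set of the $2b$ path ends. Let $\Gamma_0$ be the graph induced on $A\cup B$, without any edge that joins the two ends of one path. The edges that complete $I$ to a Hamiltonian cycle lie in $\Gamma_0$. They have degree two on $A$ and degree one on $B$.

Adding to $\Gamma_0$ one edge for each path gives a simple planar graph. Let $E$ be the number of edges of $\Gamma_0$, let $E_{AA}$ be the number inside $A$, and let $E_{AB}$ be the number between $A$ and $B$. Then
$$E\le3a+5b,\qquad E_{AA}\le3a,\qquad E_{AB}\le2a+4b .$$

Replace every vertex of $A$ by two non-adjacent copies that inherit its adjacencies. The new graph has $2k$ vertices. Each completion of $I$ lifts to $2^a$ perfect matchings of it, and different completions have different lifts.

For $v\in A\cup B$, let $D_v$ be the degree of $v$, or of either copy of $v$, in the new graph. We may assume that all $D_v$ are positive. Neighbours in $A$ are counted twice, so
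$$\sum_{v\in A\cup B}D_v=2E+2E_{AA}+E_{AB}\le14k .$$
By Fact B and the inequality $(D!)^{1/D}\le(D+1)/2$, the number of completions is at most
$$\Biggl(\;\prod_{v\in B}\frac{D_v+1}2\ \prod_{v\in A}\Bigl(\frac{D_v+1}4\Bigr)^{2}\Biggr)^{1/2}.$$
Under the square root there are $2k$ factors, with sum $\frac12\sum_v(D_v+1)\le8k$. Their product is therefore at most $4^{2k}$. ∎

**Proof of Theorem 5.** Summing Lemma 6 over the triangulations of $P^+$ as before, we obtain
$$\operatorname{sc}(P)\le4^nH_P(1/4)\le36.76^n.\qquad∎$$

## 7 Perfect Matchings and Convex Partitions

For these two classes the bound on triangulations is too weak to help, and we insert one edge at a time. As in [20], a new edge is traced through a vertical decomposition. We charge it separately for the isolated points and for the left endpoints that it passes, at two different rates.

Consider a finite rooted tree with at most two children per node. A node with two children is a *fork*. Some nodes that are not forks are designated as *targets*. For a node $w$, let $r(w)$ and $\sigma(w)$ be the numbers of targets and of forks among its proper ancestors. We write $y_+=\max(y,0)$.

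**Lemma 7.** *For $\beta>0$ and real $\alpha$,*
$$\sum_{w\text{ target}}\bigl(\alpha-r(w)-\beta\sigma(w)\bigr)_+\ \le\ g(\alpha):=\max_{i\in\mathbb Z_{\ge0}}2^{\,i-1}\bigl(\alpha+\tfrac12-i\beta\bigr)_+^2 .$$

*Proof.* We use induction on the size of the tree, for all $\alpha$ at once. We may assume $\alpha>0$.

If the root is a fork, we use $2g(\alpha-\beta)\le g(\alpha)$, which holds by the definition of $g$. If the root is neither a fork nor a target, it can be removed.

If the root is a target, we need $\alpha+g(\alpha-1)\le g(\alpha)$. When $g(\alpha-1)=0$, this follows from $\alpha\le\frac12(\alpha+\frac12)^2$. Otherwise let $i$ attain the maximum for $g(\alpha-1)$, and put $y=\alpha-\frac12-i\beta>0$. Comparison with $i=0$ shows that $2^{i/2}y\ge\alpha-\frac12$. Hence
$$g(\alpha)-g(\alpha-1)\ge2^{\,i-1}\bigl((y+1)^2-y^2\bigr)=2^iy+2^{\,i-1}\ge\alpha.\qquad∎$$

Let $M_m$ be the number of crossing-free matchings on $P$ with $m$ edges.

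**Lemma 8.** *For $1\le m\le n/2$,*
$$M_m\le\frac{4(n-2m+2)(4n-7m)}{m^2}\,M_{m-1}.$$

*Proof.* Let $M$ be a crossing-free matching with $m$ edges. A point $q\in P$ *sees* an edge $e\in M$ if $q$ is not an endpoint of $e$, and a vertical segment joins $q$ to $e$ without crossing another edge. Each point sees at most two edges.

Let $r(e)$ be the number of isolated points that see $e$, and let $\sigma(e)$ be the number of left endpoints that see $e$. With $\mu=2(n-2m)/m$ we have
$$\sum_{e\in M}r(e)\le\mu m,\qquad\sum_{e\in M}\sigma(e)\le2m .$$
Put
$$x=2\mu+1=\frac{4n-7m}{m},\qquad\beta=\frac x3,\qquad\alpha=\frac{5x}3-\frac12 .$$
Give the pair $(M,e)$ the weight $\alpha-r(e)-\beta\sigma(e)$. The total weight of all pairs is at least
$$M_m\cdot m(\alpha-\mu-2\beta)=M_m\cdot mx/2 .$$

Now group the pairs by $M'=M\setminus\{e\}$ and by the left endpoint $p$ of $e$. There are at most $(n-2m+2)M_{m-1}$ groups. Fix one of them.

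From every point of $P$, extend a vertical *wall* upwards and downwards until it meets the relative interior of an edge of $M'$, or to infinity. The walls and edges cut the plane into trapezoids. If a trapezoid has a right side, that side lies on the wall of a single point $q$. The trapezoid then has two right neighbours if $q$ is a left endpoint in $M'$, and one otherwise.

The rightward walks that start in the trapezoid just right of $p$ thus form a rooted tree, whose forks correspond to left endpoints. Declare a walk to be a target if the point $q$ belonging to its last trapezoid is isolated in $M'$.

Each edge $e=pq$ of the group traces a walk that is a target, and different edges trace different walks. The walls crossed by $e$ are exactly those of the points that see $e$ in $M$. So $r(e)$ and $\sigma(e)$ agree with the quantities in Lemma 7. The weight of the group is therefore at most
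$$g(\alpha)=x^2\max_{i\ge0}\,2^{\,i-1}\Bigl(\frac{5-i}3\Bigr)_+^2=2x^2 .$$
We conclude that $M_m\,mx/2\le2x^2(n-2m+2)M_{m-1}$, which is the claim. ∎

Put $A=\lceil4n/7\rceil$ and $B=\lceil n/2\rceil$. Multiplying the inequalities of Lemma 8, starting from $M_0=1$, gives
$$M_m\le56^m\prod_{i=1}^m\frac{(4n/7-i)(n/2-i+1)}{i^2}\le56^m\binom Am\binom Bm .\tag{3}$$

**Proof of Theorem 6.** Let $n$ be even and $m=B=n/2$. Since $7^m\binom Am\le8^A$, inequality (3) gives
$$\operatorname{pm}(P)\le8^{A+n/2}=O\bigl(2^{45n/14}\bigr).\qquad∎$$

**Proof of Theorem 7.** We use the encoding from [20]. In each part with at least two points, join the leftmost point to the rightmost one. These segments form a crossing-free matching.

Every other point either forms a part by itself, or belongs to the part of the segment directly above or directly below it. Hence $\operatorname{cp}(P)\le\sum_m3^{n-2m}M_m$. By (3),
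$$\operatorname{cp}(P)\le3^n\sum_m\binom Am2^m\binom Bm\Bigl(\frac{28}9\Bigr)^m\le3^{n+A}\Bigl(\frac{37}9\Bigr)^B=O\bigl((3^{4/7}\sqrt{37})^n\bigr).\qquad∎$$

## 8 Bounding the Weight of a Flip Forest

It remains to prove Lemma 2.

A *branch* is a rooted tree, possibly empty, with at most two children per node. Let $z$ be its number of ideals and $\mu$ their average size. The empty branch has $z=1$ and $\mu=0$. If a non-empty branch has sub-branches with parameters $(z',\mu')$ and $(z'',\mu'')$ below its root, then
$$z=1+z'z'',\qquad\mu=\Bigl(1-\frac1z\Bigr)(1+\mu'+\mu'').\tag{4}$$

**Lemma 9.** *Every branch satisfies the following lower bounds.*

| $z$ | 1 | 2 | 3 | 4 | 5 | 6, 7 | 8–11 | 12–23 | $\ge24$ |
|---|---|---|---|---|---|---|---|---|---|
| $\mu\ge$ | 0 | 0.5 | 1 | 1.5 | 1.6 | 2.1 | 2.6 | 3.2 | $4.2(1-1/z)$ |

*Proof.* The bounds in the table are non-decreasing in $z$. We use induction, assuming $z'\le z''$.

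For $z=2,3,\dots,11$, we go through the factorizations $z-1=z'z''$. They show that $\mu'+\mu''$ is at least
$$0,\ \ 0.5,\ \ 1,\ \ 1,\ \ 1.6,\ \ 1.5,\ \ 2.1,\ \ 2,\ \ 2,\ \ 2.1,$$
respectively. Substituting these values in (4) gives the stated bounds.

If $z\ge12$, then $(z',z'')$ is coordinatewise at least one of $(1,11)$, $(2,6)$, $(3,4)$. So $\mu'+\mu''\ge2.5$, and $\mu\ge\frac{11}{12}\cdot3.5>3.2$.

If $z\ge24$, then $(z',z'')$ is coordinatewise at least one of $(1,23)$, $(2,12)$, $(3,8)$, $(4,6)$, $(5,5)$. So $\mu'+\mu''\ge3.2$, and (4) gives the last entry. ∎

**Proof of Lemma 2.** The forest consists of three branches, with $z_1\le z_2\le z_3$. An ideal of the forest is a choice of one ideal in each branch. The sum in question therefore equals
$$W=z_1z_2z_3\bigl(41-10(\mu_1+\mu_2+\mu_3)\bigr).$$

By Lemma 9, we have $\mu_1+\mu_2+\mu_3\ge4.2$, and hence $W<0$, in each of the following cases:

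- $z_2\ge6$;
- $z_1\ge4$;
- $(z_1,z_2)=(3,5)$.

Eleven pairs $(z_1,z_2)$ remain. For each, let $c$ be the upper bound on $41-10(\mu_1+\mu_2)$ given by Lemma 9. Then $W\le z_1z_2\cdot z_3(c-10\mu_3)$.

If $z_3\ge24$, then $z_3(c-10\mu_3)\le z_3(c-42)+42$. This is at most $18$ for $c=41$ and negative for $c\le40$. For $z_2\le z_3\le23$, we maximize $z_3(c-10\mu_3)$ over the columns of Lemma 9. The results are as follows.

| $(z_1,z_2)$ | $c$ | $z_3(c-10\mu_3)\le$ | $W\le$ |
|---|---|---|---|
| (1,1) | 41 | $23\cdot9$ | 207 |
| (1,2) | 36 | $11\cdot10$ | 220 |
| (1,3) | 31 | $5\cdot15$ | 225 |
| (1,4) | 26 | $5\cdot10$ | 200 |
| (1,5) | 25 | $5\cdot9$ | 225 |
| (2,2) | 31 | $5\cdot15$ | 300 |
| (2,3) | 26 | $5\cdot10$ | 300 |
| (2,4) | 21 | $5\cdot5$ | 200 |
| (2,5) | 20 | $5\cdot4$ | 200 |
| (3,3) | 21 | $3\cdot11$ | 297 |
| (3,4) | 16 | $4\cdot1$ | 48 |

In every case $W\le300$. ∎

Equality is attained for $(z_1,z_2,z_3)=(2,2,5)$ and $(2,3,5)$, where the average ideal has size $2.6$ and $3.1$, respectively. The coefficients $41$ and $10$ were chosen to balance these two forests. Any improvement of the bound $H_P(1)\le\tau^n$ would carry over to Theorems 2–5 by the same arguments.
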